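\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ad}{ad}

\title{Coupled cell networks:\\ conjugacy classes, divergences and the generated Lie algebra}
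\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the Lie algebra generated by the vector fields of a homogeneous coupled cell network with asymmetric inputs, for cells of dimension at least two that depend on their own state. It can be much smaller than the semigroup completion of Rink and Sanders. Every conjugacy class of the semigroup that does not occur in the network imposes a divergence identity, and there are no other constraints. These identities persist in the local normal form. We also characterize, in every cell dimension, the networks whose vector fields already form a Lie algebra. The last section extends part of the theory to networks with input symmetries.
\end{abstract}

\section{Introduction}
Much of the bifurcation theory of coupled cell networks rests on normal forms. The coordinate changes that produce a normal form need not respect the connections between the cells, so one has to ask how much of a network survives them. Since normal forms are built from Lie brackets, this is a question about the Lie algebra that the network vector fields generate.

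Let $\Sigma=\{\sigma_1,\ldots,\sigma_n\}$ be a set of maps from $\{1,\ldots,N\}$ to itself, and consider
\begin{equation}\label{ode}
\dot x_i=f(x_{\sigma_1(i)},\ldots,x_{\sigma_n(i)})\, ,\qquad x_i\in V=\R^m\, ,\quad 1\leq i\leq N\, .
\end{equation}
Rink and Sanders \cite{RS} proved that these vector fields form a Lie algebra when $\Sigma$ is a semigroup, and that their normal forms then have the shape (\ref{ode}) as well. For any other network they pass to the semigroup $S$ generated by $\Sigma$, and allow the normal form to be an arbitrary vector field of this completed network. The completion was later explained by hidden semigroup symmetry \cite{RS2,NRSa}, and Nijholt, Rink and Schwenker \cite{NRSc} showed that normal forms retain all quiver symmetries, such as those that come from subnetworks and quotients. Related work treats linear network Lie algebras \cite{MS} and the coordinate changes that preserve a given network exactly \cite{GS,ADM}. As far as we know, a basic question has remained open:
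\begin{center}
{\it How much of the completed network do the Lie brackets actually reach?}
\end{center}
Assume that $S$ contains the identity. This holds under the usual convention that a cell depends on its own state. We attach a divergence to each conjugacy class of $S$, where conjugacy is the equivalence relation generated by $st\sim ts$. Our main result, Theorem \ref{main}, is as follows.
\begin{center}
{\it For $\dim V\geq 2$, the Lie algebra generated by (\ref{ode}) is cut out of the completed network\\ by the vanishing of the divergences of the classes that do not meet $\Sigma$.\\ In every dimension, these divergences also vanish for the normal form.}
\end{center}
For polynomial vector fields the first statement is an equality. For smooth ones it holds after taking the closure. As an example, the completion of the ring $\dot x_i=f(x_i,x_{i+1})$, $i\in\mathbb{Z}_N$, consists of all $\mathbb{Z}_N$-equivariant vector fields $F$. The generated Lie algebra consists of those for which
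\begin{equation}\label{ring}
\sum_{i\in\mathbb{Z}_N}\tr\frac{\p F_i}{\p x_{i+k}}(x)=0\quad\mbox{whenever}\ 2\leq k\leq N-1\ \mbox{and}\ x_{i+k}=x_i\ \mbox{for all}\ i\, .
\end{equation}
The symmetries just mentioned are shared by the whole completion, so they do not detect such identities. The normal form theorem of \cite{RS} is thus sharpened, and for $\dim V\geq2$ no smaller closed Lie algebra can take the place of ours.

We also find the converse of the theorem of Rink and Sanders. For $\dim V\geq 2$, the vector fields (\ref{ode}) form a Lie algebra only if they coincide with those of a semigroup network. For $\dim V=1$ this is false, and a different finite criterion holds.

Two ideas come from elsewhere. The first is the lemma of Anders\'en \cite{And}, see also \cite{AL}, that divergence free polynomial vector fields are sums of shears. Lemma \ref{factor} is a version of it over a semigroup algebra. The second is a divergence with values in an algebra modulo commutators. Such divergences and their cocycle property are known for derivations of free algebras, where their kernels have been related to generated Lie subalgebras when the number of variables is large; see Satoh \cite{Sat} and Powell \cite{Pow}. Theorem \ref{main} needs only two variables per cell, whatever the degree and the network.

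The paper is arranged as follows. Section \ref{secsymbols} recalls the symbolic calculus of \cite{RS}. Section \ref{secdiv} introduces the divergences and states the main theorem, which is proved in Sections \ref{secshears} and \ref{secproof} and applied to normal forms in Section \ref{secnf}. Section \ref{secconverse} contains the converse, and Section \ref{secsharp} shows that neither hypothesis of the main theorem can be dropped. Section \ref{secinput} deals with input symmetries.

The following problems are not solved here:
\begin{itemize}
\item[{\bf 1.}] To describe the generated Lie algebra when $\dim V=1$ or $1\notin S$. We prove that our description can fail in both cases.
\item[{\bf 2.}] To describe it for networks with input symmetries when $\dim V\leq N+1$. We settle the case $\dim V\geq N+2$.
\item[{\bf 3.}] To extend the results to networks with several types of cells.
\end{itemize}

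\section{Networks and symbols}\label{secsymbols}
Let $S$ be the semigroup generated by $\Sigma$. We multiply from left to right, so $st:=t\circ s$. Until the end of Section \ref{secnf} we assume that $S$ contains the identity map $1$. The standard basis of $V=\R^m$ is $\e_1,\ldots,\e_m$, and upper indices $a,b,c$ refer to it.

Put $W=V^S$, with points $X=(X_s)_{s\in S}$, and define $A_s:W\to W$ and $\pi_i:V^N\to W$ by
$$(A_sX)_t=X_{st}\, ,\qquad \pi_i(x)_s=x_{s(i)}\, .$$
Then $A_tA_s=A_{st}$.

\begin{definition}
A {\it symbol} is a smooth map $f:W\to V$. It defines vector fields $\gamma_f$ on $V^N$ and $\Gamma_f$ on $W$ by
$$(\gamma_f)_i=f\circ\pi_i\, ,\qquad(\Gamma_f)_s=f\circ A_s\, .$$
We call $f$ and $\gamma_f$ {\it admissible} if $f$ depends only on the $X_\sigma$ with $\sigma\in\Sigma$.
\end{definition}
The admissible $\gamma_f$ are the vector fields (\ref{ode}), and the collection of all $\gamma_f$ is the completed network. The $\Gamma_f$ are exactly the vector fields on $W$ that commute with every $A_s$, because such a vector field $F$ satisfies $F_s=F_1\circ A_s$.

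We use the bracket $[F,G]=DF\cdot G-DG\cdot F$. By \cite[Sections 5 and 10]{RS}, the symbols form a Lie algebra under $[f,g]:=Df\cdot\Gamma_g-Dg\cdot\Gamma_f$, and
\begin{equation}\label{RSfacts}
[\gamma_f,\gamma_g]=\gamma_{[f,g]}\, ,\qquad[\Gamma_f,\Gamma_g]=\Gamma_{[f,g]}\, ,\qquad\pi_i\circ\gamma_f=\Gamma_f\circ\pi_i\, .
\end{equation}
Let $P^k$, $k\geq-1$, be the space of homogeneous polynomial symbols of degree $k+1$. We write $\g$ for the Lie algebra generated by the admissible polynomial symbols. It is graded, and $\gamma(\g)$ is the Lie algebra generated by the admissible polynomial vector fields. Spaces of smooth functions carry the topology of locally uniform convergence of all derivatives.

\begin{example}\label{chain}
The feed-forward chain
$$\dot x_1=f(x_1,x_1)\, ,\quad\dot x_2=f(x_2,x_1)\, ,\quad\dot x_3=f(x_3,x_2)$$
has $\Sigma=\{1,\sigma\}$ and $S=\{1,\sigma,\sigma^2\}$, with $\sigma^3=\sigma^2$. If we number the coordinates of $W$ in this order, a symbol is a function $f(X_1,X_2,X_3)$. It is admissible when it does not depend on $X_3$.
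\end{example}

\section{Conjugacy classes and divergences}\label{secdiv}
The map $A_s$ restricts to a linear isomorphism from $\Fix A_{st}$ to $\Fix A_{ts}$, with inverse $A_t$. This allows the following definition.

\begin{definition}
{\it Conjugacy} is the equivalence relation on $S$ generated by $st\sim ts$. An element is {\it missing} if it is not conjugate to an element of $\Sigma$. On the pairs $(X,s)$ with $X\in\Fix A_s$, let $\sim$ be the equivalence relation generated by
$$(X,st)\sim(A_sX,ts)\, .$$
Its classes are finite. A symbol $f$ satisfies the {\it divergence identities} if
\begin{equation}\label{ident}
\sum_{(Y,t)\sim(X,s)}\tr D_tf(Y)=0\quad\mbox{for all missing}\ s\ \mbox{and all}\ X\in\Fix A_s\, .
\end{equation}
Here $D_tf$ is the derivative of $f$ with respect to $X_t$. The space of these symbols is denoted $\dd^\infty$, and the subspace of polynomial ones $\dd$.
\end{definition}

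\begin{theorem}\label{main}
The space $\dd^\infty$ is a closed Lie algebra that contains all admissible symbols. If $\dim V\geq2$, then $\g=\dd$ and the closure of $\g$ is $\dd^\infty$.
\end{theorem}

\begin{example}\label{chain2}
In Example \ref{chain} the only missing element is $\sigma^2$, and $\Fix A_{\sigma^2}$ is the diagonal. So there is one identity, namely $\tr D_3f(v,v,v)=0$ for all $v\in V$. For the ring, $S=\mathbb{Z}_N$ is commutative and (\ref{ident}) becomes (\ref{ring}).
\end{example}

It is convenient to collect all the traces in one object. In the rest of this section, $\OO$ denotes either the polynomial or the smooth functions on $W$. The semigroup algebra $B=\R S$ acts on $\OO$ from the left by $s*h:=h\circ A_s$. We form the associative algebra
$$U=\bigoplus_{s\in S}\OO\,s\, ,\qquad(g\,s)(h\,t)=g\,(s*h)\,st\, .$$
It contains $\OO$ and $B$. We put $U_\Sigma=\bigoplus_{\sigma\in\Sigma}\OO\,\sigma$, and write $[U,U]$ for the linear span of the commutators. For $h\in\OO$ and a symbol $f$, let
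$$\p_ah=\sum_s\frac{\p h}{\p X^a_s}\,s\in U\, ,\qquad\Div f=\sum_a\p_af^a=\sum_s(\tr D_sf)\,s\, .$$
The chain rule gives $\p_a(s*h)=s\,\p_ah$.

The derivative $\D_fh:=Dh\cdot\Gamma_f$ commutes with the action of $B$. Acting on coefficients, $\D_f$ is therefore a derivation of $U$ that annihilates $B$ and preserves $U_\Sigma$, $[B,U]$ and $[U,U]$.

\begin{lemma}\label{cocycle}
For all symbols $f$ and $g$,
\begin{equation}\label{coc}
\Div[f,g]=\D_g\Div f-\D_f\Div g+\sum_{a,b}[\p_bf^a,\p_ag^b]\, .
\end{equation}
\end{lemma}
\begin{proof}
Applying $\p_a$ to $\D_gh=\sum_{b,s}(\p h/\p X^b_s)\,(s*g^b)$ gives
$$\p_a\D_gh=\D_g\p_ah+\sum_b\p_bh\,\p_ag^b\, .$$
Insert this in $[f,g]^a=\D_gf^a-\D_fg^a$ and sum over $a$.
\end{proof}

Next we compute $U/[U,U]$. Choose a representative $r$ of each conjugacy class, taking $r\in\Sigma$ when possible. Every chain of steps $st\to ts$ from $r$ back to $r$ induces an automorphism of $\Fix A_r$, which is the restriction of some $A_w$. These automorphisms form a finite group $Z_r$, and $(X,r)\sim(Y,r)$ if and only if $Y\in Z_rX$.

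\begin{lemma}\label{trace}
For every $u=\sum u_ss\in U$ there are unique $Z_r$-invariant functions $\bar u_r$ on $\Fix A_r$ such that $u\equiv\sum_r\bar u_r\,r$ modulo $[U,U]$, for any extensions of the $\bar u_r$ to $W$. They satisfy
\begin{equation}\label{classsum}
\sum_{(Y,t)\sim(X,r)}u_t(Y)=|Z_rX|\;\bar u_r(X)\, .
\end{equation}
Moreover, $u\in U_\Sigma+[U,U]$ if and only if $\bar u_r=0$ for all missing $r$.
\end{lemma}
\begin{proof}
For a linear form $\ell$ we have $[h\,s,\ell]=h\,(s*\ell-\ell)\,s$. By Hadamard's lemma, the forms $s*\ell-\ell$ generate the ideal of functions that vanish on $\Fix A_s$. So the class of $h\,s$ modulo $[U,U]$ depends only on the restriction of $h$ to $\Fix A_s$. Furthermore,
$$[s,h\,t]=(h\circ A_s)\,st-h\,ts\, .$$
This relation lets us move each term of $u$ to the representative of its class, and then average it over $Z_r$. That proves existence.

The left hand side of (\ref{classsum}) vanishes on $[g\,s,h\,t]=g\,(s*h)\,st-h\,(t*g)\,ts$. Indeed, the two sums are matched by the bijection $(Y,st)\mapsto(A_sY,ts)$. Hence (\ref{classsum}) holds, and uniqueness follows. For missing $r$, the left hand side of (\ref{classsum}) also vanishes on $U_\Sigma$. This and the choice of representatives give the last claim.
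\end{proof}

We call $\dv_rf:=\overline{(\Div f)}_r$ the {\it divergence} of $f$ at the class of $r$.

\begin{proposition}\label{liealg}
A symbol $f$ satisfies (\ref{ident}) if and only if $\dv_rf=0$ for all missing $r$, that is, if and only if $\Div f\in U_\Sigma+[U,U]$. In addition,
\begin{equation}\label{coc2}
\dv_r[f,g]=\D_g\dv_rf-\D_f\dv_rg\, .
\end{equation}
\end{proposition}
\begin{proof}
Every pair $(X,s)$ is equivalent to a pair whose second entry is a representative, so the first claim follows from Lemma \ref{trace}. Each $\Gamma_g$ is tangent to $\Fix A_r$ and commutes with $Z_r$. Hence (\ref{coc2}) follows from (\ref{coc}).
\end{proof}

This proves the first sentence of Theorem \ref{main}: the conditions (\ref{ident}) are closed, they hold term by term for admissible symbols, and by (\ref{coc2}) they are preserved by brackets. Since $\dv_r$ lowers degrees by exactly one, the Taylor terms of an element of $\dd^\infty$ lie in $\dd$.

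\section{Shears}\label{secshears}
In this section $m\geq2$, and $\OO$ and $U$ have polynomial coefficients. Let $U^k\subset U$ be the part with coefficients homogeneous of degree $k$.

Write $X^a$ for the coordinate function $X^a_1$, so that $X^a_s=s*X^a$. The space $E$ of linear forms on $W$ is then a free $B$-module: each $\ell\in E$ is uniquely of the form $\ell=\sum_a\ell_a*X^a$ with $\ell_a\in B$. Note that $\p_a\ell=\ell_a$. For $\xi=(\xi^1,\ldots,\xi^m)\in B^m$ and $h\in\OO$ we put
$$\xi*h=\sum_a(\xi^a*h)\,\e_a\, ,\qquad\la\ell,\xi\ra=\sum_a\ell_a\xi^a\in B\, .$$
By polarization, the symbols $\xi*\ell^{k+1}$ span $P^k$, and the elements $\ell^k\beta$ with $\beta\in B$ span $U^k$. This remains true if $\ell$ is confined to a nonempty open set. We have $\p_b(\xi^a*\ell^{k+1})=(k+1)\,\xi^a\ell^k\ell_b$, and so
\begin{equation}\label{divshear}
\Div(\xi*\ell^{k+1})\equiv(k+1)\,\ell^k\la\ell,\xi\ra\pmod{[B,U^k]}\, .
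\end{equation}
When $\la\ell,\xi\ra=0$, the symbol $\xi*\ell^{k+1}$ plays the role of a shear.

\begin{lemma}\label{shear}
Let $k\geq0$. If some $\ell_a$ is invertible in $B$ and $\la\ell,\xi\ra\in\R\Sigma$, then $\xi*\ell^{k+1}\in\g$.
\end{lemma}
\begin{proof}
If $h$ depends on none of the $X^a_s$, then $[X^a_\sigma\e_a,h\,\e_a]=(\sigma*h)\,\e_a$. Starting from the admissible symbols $(X^c_\sigma)^{k+1}\e_a$, we find that
\begin{equation}\label{elem}
(\beta*(X^c)^{k+1})\,\e_a\in\g\quad\mbox{for all}\ \beta\in B\ \mbox{and}\ a\neq c\, .
\end{equation}
For $a=c$ and $\beta\in\R\Sigma$ this symbol is admissible. So the lemma holds for $\ell=X^c$.

The map $f\mapsto\D_f$ identifies polynomial symbols with derivations of $\OO$ that commute with $B$, and it reverses the sign of the bracket. For $a\neq c$, let $\phi$ be the automorphism of $\OO$ that commutes with $B$, sends $X^a$ to $X^a+\beta*X^c$, and fixes the other generators. It is the exponential of the derivation of $(\beta*X^c)\e_a$, which lies in $\g$ by (\ref{elem}). Hence conjugation by $\phi^{\pm1}$ preserves each finite dimensional space $\g\cap P^k$.

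The derivation of $\xi*\ell^{k+1}$ sends $\lambda\in E$ to $\la\lambda,\xi\ra*\ell^{k+1}$. Conjugation by $\phi$ thus turns $\xi*\ell^{k+1}$ into $\xi'*(\phi\ell)^{k+1}$, where $\la\phi\lambda,\xi'\ra=\la\lambda,\xi\ra$ for all $\lambda$. The effect of $\phi$ on $\ell$ is to replace $\ell_c$ by $\ell_c+\ell_a\beta$. If $\ell_a$ is invertible, one such step makes $\ell_c=1$, and further steps make all other coefficients zero. This reduces the lemma to the case $\ell=X^c$.
\end{proof}

The next lemma is the heart of the proof. It shows that the shears account for everything that $\Div$ does not see.

\begin{lemma}\label{factor}
Let $k\geq0$, and let $\mu$ be a linear functional on $P^k$ that vanishes on $\g\cap P^k$. Then $\mu=\nu\circ\Div$ for a linear functional $\nu$ on $U^k$ that vanishes on $[B,U^k]$.
\end{lemma}
\begin{proof}
Suppose that $\ell_a$ is invertible. Then $\xi\mapsto\la\ell,\xi\ra$ maps $B^m$ onto $B$. By Lemma \ref{shear}, $\mu(\xi*\ell^{k+1})$ vanishes when $\xi$ is in the kernel of this map. Hence
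\begin{equation}\label{q}
\mu(\xi*\ell^{k+1})=(k+1)\,q(\ell,\la\ell,\xi\ra)
\end{equation}
for a unique function $q(\ell,\beta)$ that is linear in $\beta\in B$. Explicitly,
$$(k+1)\,q(\ell,\beta)=\mu\big(((\ell_a^{-1}\beta)*\ell^{k+1})\,\e_a\big)\, .$$
Let $\delta(\beta)$ be the determinant of left multiplication by $\beta$ on $B$. By Cramer's rule, $\beta^\#:=\delta(\beta)\beta^{-1}$ is polynomial in $\beta$. Where both $\ell_1$ and $\ell_2$ are invertible, we therefore have
$$q=\frac{p_1}{\delta(\ell_1)}=\frac{p_2}{\delta(\ell_2)}$$
with polynomials $p_1$ and $p_2$. The two denominators involve disjoint sets of variables, so they are coprime. It follows that $q$ is a polynomial. It is homogeneous of degree $k$ in $\ell$, and by continuity (\ref{q}) holds for all $\ell$ and $\xi$. By polarization there is a linear functional $\nu$ on $U^k$ with $q(\ell,\beta)=\nu(\ell^k\beta)$.

For $s\in S$ we have $(\xi s)*\ell^{k+1}=\xi*(s*\ell)^{k+1}$. Apply (\ref{q}) to both sides. With $\beta=\la\ell,\xi\ra$, this gives
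$$\nu(\ell^k\beta\,s)=\nu((s*\ell)^ks\beta)=\nu(s\,\ell^k\beta)\, .$$
When $\ell_1$ is invertible, $\beta$ is arbitrary. So $\nu$ vanishes on $[B,U^k]$. Now (\ref{divshear}) and (\ref{q}) show that $\mu=\nu\circ\Div$.
\end{proof}

\begin{lemma}\label{vanish}
The functional $\nu$ of Lemma \ref{factor} vanishes on $(U_\Sigma+[U,U])\cap U^k$.
\end{lemma}
\begin{proof}
If $\ell_1$ is invertible and $\sigma\in\Sigma$, choose $\xi$ with $\la\ell,\xi\ra=\sigma$. Lemma \ref{shear} and (\ref{q}) give $\nu(\ell^k\sigma)=0$. So $\nu$ vanishes on $U_\Sigma\cap U^k$.

The algebra $U$ is generated by $B$ and $E$. The identity $[u,vw]=[uv,w]+[wu,v]$ then shows that $[U,U]=[U,B]+[U,E]$. It remains to prove, for $k\geq1$, that
\begin{equation}\label{last}
\nu([\ell^{k-1}s,\lambda])=0\quad\mbox{for all}\ \ell,\lambda\in E\ \mbox{and}\ s\in S\, .
\end{equation}
This is a polynomial identity, so we may take $(\ell,\lambda)$ close to $(X^1,X^2)$. Then $\ell_1$ and $\lambda_2$ are invertible, and $\xi\mapsto(\la\ell,\xi\ra,\la\lambda,\xi\ra)$ maps $B^m$ onto $B^2$. Choose $\xi$ and $\eta$ with
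$$\la\ell,\xi\ra=0\, ,\quad\la\lambda,\xi\ra=1\, ,\quad\la\ell,\eta\ra=s\, ,\quad\la\lambda,\eta\ra=0\, .$$
By Lemma \ref{shear}, $f=\xi*\ell^k$ and $g=\eta*\lambda^2$ lie in $\g$. By (\ref{divshear}), $\Div f$ and $\Div g$ lie in $[B,U]$. So (\ref{coc}) gives, modulo $[B,U]$,
\begin{align*}
\Div[f,g]&\equiv2k\sum_{a,b}[\xi^a\ell^{k-1}\ell_b,\ \eta^b\lambda\lambda_a]\\
&\equiv2k\,\big[\ell^{k-1}\la\ell,\eta\ra,\ \lambda\la\lambda,\xi\ra\big]=2k\,[\ell^{k-1}s,\lambda]\, .
\end{align*}
Since $\mu([f,g])=0$, this proves (\ref{last}).
\end{proof}

\section{The generated Lie algebra}\label{secproof}
The polynomial part of the main theorem is now a matter of duality. For the smooth part we have to show that $\nu$ is continuous when $\mu$ is. We use the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hor}: an entire function on $E\otimes\mathbb{C}$ has the form $\ell\mapsto\nu(e^\ell)$, for a compactly supported distribution $\nu$ on $W$, if and only if for some $C$ it is bounded by
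\begin{equation}\label{PW}
C(1+|\ell|)^Ce^{C|{\rm Re}\,\ell|}\, .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m\geq2$. We know that $\g\subset\dd$. Both spaces are graded and contain the constants. By Lemmas \ref{factor} and \ref{vanish} and Proposition \ref{liealg}, a functional on $P^k$ that vanishes on $\g\cap P^k$ also vanishes on $\dd\cap P^k$. Hence $\g=\dd$.

Now let $\mu$ be a continuous functional on $C^\infty(W,V)$ that vanishes on $\g$. By the Hahn--Banach theorem, it suffices to show that $\mu$ vanishes on $\dd^\infty$. Applying the two lemmas in each degree, we obtain a functional $\nu$ on the polynomial algebra $U$. It vanishes on $U_\Sigma+[U,U]$, and $\mu=\nu\circ\Div$ on polynomials. Fix $s\in S$, complexify, and put
$$\Psi(\ell)=\mu\big(((\ell_1^\#s)*e^\ell)\,\e_1\big)\, .$$
This entire function obeys a bound (\ref{PW}), because $t*e^\ell=e^{t*\ell}$ for $t\in S$. By (\ref{q}), and since $\mu$ vanishes on constants, its expansion in homogeneous polynomials is
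$$\Psi(\ell)=\sum_{k\geq0}\delta(\ell_1)\,\frac{\nu(\ell^ks)}{k!}\, .$$
The polynomial $p(z)=\delta(\ell_1+z)$ is monic, of degree $d=|S|$. The polynomial $z^d\bar p(1/z)$ equals $1$ at $z=0$ and has the same modulus as $p$ on the unit circle. So the maximum principle gives, for every entire function $h$,
$$|h(\ell)|\leq\max_{|z|=1}|\delta(\ell_1+z)\,h(\ell+zX^1)|\, .$$
Applied to each term, this inequality shows that $\sum_k\nu(\ell^ks)/k!$ converges locally uniformly. Applied to the sum, it shows that the sum obeys a bound (\ref{PW}). Thus $h\mapsto\nu(h\,s)$ extends to a compactly supported distribution.

It follows that $\nu$ extends continuously to the version of $U$ with smooth coefficients. Polynomials are dense, so the extension still vanishes on $U_\Sigma+[U,U]$ and satisfies $\mu=\nu\circ\Div$. By Proposition \ref{liealg}, $\mu$ vanishes on $\dd^\infty$.
\end{proof}

On the original phase space, the theorem says that the admissible polynomial vector fields generate exactly $\gamma(\dd)$, and that the smooth ones generate a dense subalgebra of $\gamma(\dd^\infty)$. We can also tell when the full completion is needed.

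\begin{corollary}
Let $\dim V\geq2$. Then $\g$ contains all polynomial symbols if and only if $\Sigma$ meets every conjugacy class of $S$. Otherwise $\g\cap P^k\neq P^k$ for every $k\geq0$.
\end{corollary}
\begin{proof}
If no element is missing, then (\ref{ident}) is empty. If $r$ is missing, then $(X^1_r)^{k+1}\e_1$ violates (\ref{ident}) at the point with $X_s=\e_1$ for all $s$.
\end{proof}

For instance, $\{1,(12),(123)\}$ and $\{1,(12),(23)\}$ both generate the symmetric group on three cells. The first network generates all polynomial symbols and the second does not.

\section{Normal forms}\label{secnf}
We now show that normalization can be carried out inside $\dd^\infty$. Here the dimension of $V$ is arbitrary. Write $\dd^k=\dd\cap P^k$.

\begin{theorem}\label{nf}
Let $f\in\dd^\infty$, for example an admissible symbol, with $f(0)=0$ and Taylor series $f_0+f_1+\ldots$, where $f_k\in\dd^k$. For $1\leq k\leq K$, choose subspaces $N^k$ with
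$$N^k\oplus\ad_{f_0}(\dd^k)=\dd^k\, .$$
Then an analytic local diffeomorphism of $V^N$, tangent to the identity at $0$, conjugates $\gamma_f$ to a vector field $\gamma_{\bar f}$ with the following properties.
\begin{itemize}
\item[i)] $\bar f_0=f_0$, and $\bar f_k\in N^k$ for $1\leq k\leq K$.
\item[ii)] $\bar f$ satisfies the divergence identities on a neighborhood of $0$.
\end{itemize}
The $N^k$ can be chosen so that $\gamma_{\bar f_1},\ldots,\gamma_{\bar f_K}$ commute with the semisimple part of $\gamma_{f_0}$.
\end{theorem}
\begin{proof}
Suppose that ii) holds for $f$ and that $f_1,\ldots,f_{k-1}$ are already normalized. Choose $g\in\dd^k$ with $f_k-[f_0,g]\in N^k$. The flow $\Phi_t$ of $\Gamma_g$ is defined near $0$ for $0\leq t\leq1$, and it commutes there with all $A_s$. So $(\Phi_t)_*\Gamma_f=\Gamma_{f^t}$ for a germ of a symbol $f^t$, and $\p_tf^t=[g,f^t]$. By (\ref{RSfacts}) and the identity $\pi_i(x)_1=x_i$, the flow of $\gamma_g$ conjugates $\gamma_f$ to $\gamma_{f^t}$.

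At $t=1$, the term $f_k$ has been replaced by $f_k-[f_0,g]$, and the lower order terms are unchanged. For missing $r$ we have $\dv_rg=0$, so (\ref{coc2}) gives
$$\p_t\dv_rf^t=-\D_g\dv_rf^t\, .$$
Hence $(\dv_rf^t)\circ\Phi_t=\dv_rf=0$ near $0$, and ii) persists. Induction on $k$ gives i) and ii).

Finally, $\dd^k$ is the direct sum of the generalized kernel of $\ad_{f_0}$ and a subspace on which $\ad_{f_0}$ is invertible. We may therefore choose $N^k$ inside the generalized kernel. Then $\gamma(N^k)$ lies in the generalized kernel of $\ad_{\gamma_{f_0}}$ on homogeneous vector fields. That space consists of the vector fields that commute with the semisimple part of $\gamma_{f_0}$.
\end{proof}

\begin{example}
Take the chain of Example \ref{chain} with $V=\R$ and $f_0=\alpha(X_1-X_2)$, $\alpha\neq0$. The computation in \cite[Section 11.2]{RS} gives the truncated normal form
$$\bar f=(X_1-X_3)F(X_3)+(X_2-X_3)G(X_3)+H(X_3)\, ,$$
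with three unrelated functions $F,G,H$. By Theorem \ref{nf} and Example \ref{chain2}, we may also require $D_3\bar f(v,v,v)=0$. This means that $G=H'-F$, so one of the three functions is superfluous.
\end{example}

\section{Networks that form a Lie algebra}\label{secconverse}
In this section $\Sigma$ is arbitrary, and $S$ need not contain the identity. We write $x\in V^N$ as $(x^1,\ldots,x^m)$ with $x^a\in\R^N$. Products and functions of vectors in $\R^N$ are taken entry by entry. If $m\geq2$, we abbreviate $y=x^1$ and $z=x^2$. Let $M_s$ be the adjacency matrix given by $(M_su)_i=u_{s(i)}$, so that $M_sM_t=M_{st}$. Let $\A$ be the linear span of the $M_\sigma$ with $\sigma\in\Sigma$.

\begin{theorem}\label{converse}
For $\dim V\geq2$, the following are equivalent.
\begin{itemize}
\item[i)] The admissible vector fields form a Lie algebra.
\item[ii)] $\A$ is closed under matrix multiplication.
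\item[iii)] The networks $\Sigma$ and $S$ have the same admissible vector fields.
\end{itemize}
For $\dim V=1$, put $Y_{\sigma\tau}=(M_\sigma-I)M_\tau x$. Then i) holds if and only if $\A$ is closed under commutators and, for each $\sigma\in\Sigma$, all products of two or three of the maps $Y_{\sigma\tau}$, $\tau\in\Sigma$, are admissible. Repeated factors are allowed.
\end{theorem}
\begin{proof}
Let $m\geq2$. The blocks of a linear admissible vector field lie in $\A$, and
$$[(M_\sigma z)\e_1,(M_\tau z)\e_2]=(M_\sigma M_\tau z)\e_1\, .$$
So i) implies ii). If ii) holds, then each $x_{s(i)}$ with $s\in S$ is a linear combination of the $x_{\sigma(i)}$, with coefficients independent of $i$. This gives iii), which is a special case of a theorem of Dias and Stewart \cite{DS}. By \cite{RS}, iii) implies i).

Now let $m=1$. Put $X=(M_\tau x)_{\tau\in\Sigma}$ and $Y_\sigma=(Y_{\sigma\tau})_{\tau\in\Sigma}$. The admissible vector fields are the maps $f(X)$. They form a ring $R$ that is closed under applying smooth functions. We have $M_\sigma\,g(X)=g(X+Y_\sigma)$. In terms of the Taylor remainder
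$$\rho_\sigma g=g(X+Y_\sigma)-g(X)-\sum_\tau D_\tau g(X)\,Y_{\sigma\tau}\, ,$$
the bracket of $f(X)$ and $g(X)$ is congruent modulo $R$ to
\begin{equation}\label{scalar}
\sum_{\sigma,\tau}D_\sigma f\,D_\tau g\;(Y_{\sigma\tau}-Y_{\tau\sigma})+\sum_\sigma(D_\sigma f\,\rho_\sigma g-D_\sigma g\,\rho_\sigma f)\, .
\end{equation}
Moreover $Y_{\sigma\tau}-Y_{\tau\sigma}\equiv[M_\sigma,M_\tau]x$ modulo $R$.

Assume i). Linear $f$ and $g$ show that $\A$ is closed under commutators. Taking $f=X_\sigma$ in (\ref{scalar}) then gives $\rho_\sigma g\in R$ for all $g$. If we let $g$ run through the quadratic monomials, and then the cubic ones, we obtain the required products.

Conversely, $\rho_\sigma g$ is a sum of terms $Y_{\sigma\tau}Y_{\sigma\kappa}\,h(X,Y_\sigma)$ with $h$ smooth. By Hadamard's lemma we can write $h=h_0+\sum_\theta Y_{\sigma\theta}h_\theta$, where $h_0$ and the $h_\theta$ are even in $Y_\sigma$. A theorem of Schwarz \cite{Sch} says that a smooth invariant of a finite linear group is a smooth function of any finite set of generators of the polynomial invariants. So $h_0$ and the $h_\theta$ are smooth functions of $X$ and the quadratic products. The stated conditions therefore give $\rho_\sigma g\in R$, and (\ref{scalar}) lies in $R$.
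\end{proof}

\begin{example}
For one-dimensional cells there are network Lie algebras that do not come from a semigroup. Consider
\begin{align*}
\dot x_1&=f(x_1,x_2,x_2)\, ,&\dot x_3&=f(x_3,x_3,x_4)\, ,\\
\dot x_2&=f(x_2,x_1,x_1)\, ,&\dot x_4&=f(x_4,x_3,x_4)\, ,
\end{align*}
with input maps $1,\sigma,\tau$. Put
$$u=(x_2-x_1,x_1-x_2,0,0)\, ,\quad v=(0,0,0,x_3-x_4)\, ,\quad w=(0,0,x_4-x_3,0)\, .$$
Then $M_\sigma x=x+u+v$ and $M_\tau x=x+u+w$, and one checks that $[M_\sigma,M_\tau]=M_\tau-M_\sigma$. All the maps $Y$ of the theorem lie in the span of $u,v,w$, and $uv=uw=vw=0$. Since $u^2=(u+v)(u+w)$, the squares and cubes of $u,v,w$ are admissible. So the admissible vector fields form a Lie algebra. However, $M_\sigma^2x=x+v$ is not admissible. Thus they are not closed under composition, as those of a semigroup network are.
\end{example}

\section{Two counterexamples}\label{secsharp}
We show that the equality $\g=\dd$ needs both of its hypotheses. In each example an abstract semigroup $S$ acts on the set of cells $S\cup\{1\}$ by $s(w)=ws$. The cell $1$ then has distinct inputs, so $\gamma$ is injective.

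Let $\g_+$ be the Lie algebra generated by the admissible polynomial symbols that vanish at $0$. The bracket of a constant with an admissible symbol is admissible. By the Jacobi identity and induction on the length of brackets, it follows that $\g=V+\g_+$.

\begin{example}[One-dimensional cells]
Let $m=1$. Let $S$ consist of the words of length at most three in $\sigma$ and $\tau$, including the empty word, together with a zero element to which all longer words are equal. Take $\Sigma=\{1,\sigma,\tau\}$. The linear symbols form the algebra $B$ under the commutator. Because $\g=V+\g_+$, the linear part of $\g$ is spanned by
$$1\, ,\quad\sigma\, ,\quad\tau\, ,\quad[\sigma,\tau]\, ,\quad[\sigma,[\sigma,\tau]]\, ,\quad[\tau,[\sigma,\tau]]\, .$$
The commutator $\sigma\tau^2-\tau^2\sigma$ lies in $\dd$, but not in this span.
\end{example}

\begin{example}[No identity]
Let $m$ be arbitrary and $\Sigma=\{\sigma_0,\ldots,\sigma_m\}$. Let $S$ consist of the words of length one and two, together with a zero element $o$. We compute the divergences in the monoid $S\cup\{1\}$, and consider only symbols that do not depend on $X_1$. With $\p^a_s=\p/\p X^a_s$, define
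$$\mu(f)=\sum_{j=0}^m(-1)^j\,\p^1_{\sigma_j\sigma_0}\det(\p^a_{\sigma_i})_{i\neq j,\;1\leq a\leq m}\;f^1(0)\, .$$
Clearly $\mu$ vanishes on admissible symbols. Suppose that $g(0)=0$. The functions $s*g^b$ with $s\in S$ vanish at $0$ and do not depend on the $X_{\sigma_i}$. So the product rule gives
$$\mu(Df\cdot\Gamma_g)=\sum_b\p^1_{\sigma_0}g^b(0)\sum_j(-1)^j\,\p^b_{\sigma_j}\det(\p^a_{\sigma_i})_{i\neq j}\;f^1(0)\, .$$
The inner sum expands a determinant with a repeated row, so it is zero. Hence $\mu$ vanishes on $\g=V+\g_+$. On the other hand, the symbol
$$f=(X^1_{\sigma_0\sigma_0}-X^1_o)\prod_{a=1}^m(X^a_{\sigma_a}-X^a_o)\;\e_1$$
has $\mu(f)=1$. All its divergences vanish. Indeed, $f$ does not depend on $X_1$, while for $s\neq1$ the space $\Fix A_s$ is the diagonal, on which $Df=0$.
\end{example}

\section{Input symmetries}\label{secinput}
Finally, we allow a cell to have several interchangeable inputs of the same type, as in \cite{GST}. A homogeneous network is now given by nonnegative integer $N\times N$ matrices $M_1=I,M_2,\ldots,M_n$, each with constant row sums. Cell $i$ receives $(M_j)_{il}$ inputs of type $j$ from cell $l$. A vector field is {\it admissible} if each of its $N$ cell components is the same smooth function of the inputs of that cell, and this function is symmetric in the inputs of each type. We keep the notation of Section \ref{secconverse}, with $\A$ the span of the $M_j$.

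Let $R$ be the ring of maps $V^N\to\R^N$ that are defined in the same way by a real valued function. The admissible vector fields then form $R^m$. Symmetric polynomials in vector variables are generated by finitely many power sums \cite[Chapter II.3]{Wey}. So the polynomials in $R$ form the algebra $R_{\rm pol}$ generated by the maps $M_jp(x)$, where $p$ is a monomial in $x^1,\ldots,x^m$. By the theorem of Schwarz, $R$ consists of the smooth functions of finitely many such maps, cf.\ \cite{DS}.

\begin{theorem}\label{inputcrit}
For $\dim V\geq2$, the following are equivalent.
\begin{itemize}
\item[i)] The admissible vector fields form a Lie algebra.
\item[ii)] The admissible maps are closed under composition.
\item[iii)] For every admissible $F$ with $F(0)=0$ and every $K$, a local diffeomorphism tangent to the identity takes $F$ to a vector field whose Taylor polynomial of degree $K$ is admissible and commutes with the semisimple part of $DF(0)$.
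\item[iv)] For all $A,C\in\A$, the bilinear map $(u,v)\mapsto A(v\cdot Cu)$ on $\R^N$ is a linear combination of maps $Du\cdot D'v$ and $D(u\cdot v)$ with $D,D'\in\A$.
\end{itemize}
\end{theorem}
\begin{proof}
The elements of $R_{\rm pol}$ that are bilinear in $(y,z)$ are the combinations of $Dy\cdot D'z$ and $D(y\cdot z)$. So iv) says that $A(z\cdot Cy)\in R$ for all $A,C\in\A$. This map is the first component of both the bracket and the composition of $(Az)\e_1$ with $(z\cdot Cy)\e_2$. Hence each of i) and ii) implies iv).

Assume iv). We claim that $A(p_0\prod_{l=1}^rC_lp_l)\in R_{\rm pol}$ for all monomials $p_l$ and all $A,C_l\in\A$. This is clear for $r=0$. The induction step is iv) with $u=p_r$ and $v=p_0\prod_{l<r}C_lp_l$. Thus $\A R_{\rm pol}\subset R_{\rm pol}$.

Now let $h\in R$ be a smooth function of $q_1,\ldots,q_r\in R_{\rm pol}$. The $i$-th entry of $M_jh$ is a smooth symmetric function of the values of $(q_1,\ldots,q_r)$ at the type $j$ inputs of cell $i$. By the theorem of Schwarz, $M_jh$ is a smooth function of finitely many maps $M_j(q_1^{\alpha_1}\cdots q_r^{\alpha_r})\in R_{\rm pol}$. So $\A R\subset R$. For admissible $G$, the maps $M_jp(G)$ and $M_j(Dp(x)\cdot G)$ therefore lie in $R$. By the chain rule, so do $h\circ G$ and $Dh\cdot G$. This gives i) and ii).

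If i) holds, the normalization in the proof of Theorem \ref{nf} can be carried out on Taylor series with admissible polynomial generators. This gives iii).

Finally, assume iii), and apply it with $K=3$ to the Lotka--Volterra network $F=F_0+P+Q$, where
$$F_0=y\,\e_1-z\,\e_2\, ,\qquad P=(y\cdot Az)\,\e_1\, ,\qquad Q=(z\cdot Cy)\,\e_2\, .$$
The operator $\ad_{F_0}$ is diagonalizable, with $[F_0,P]=P$ and $[F_0,Q]=-Q$. Up to degree three, the diffeomorphism is the time one flow of a quadratic vector field $G_1$, followed by that of a cubic vector field $G_2$. The new quadratic term $P+Q-[F_0,G_1]$ lies in both the kernel and the image of $\ad_{F_0}$, so it vanishes. Hence $G_1=P-Q+Z$ with $[F_0,Z]=0$. The new cubic term is
$$\tfrac12[G_1,P+Q]-[F_0,G_2]=[P,Q]+\tfrac12[Z,P+Q]-[F_0,G_2]\, .$$
It lies in the kernel of $\ad_{F_0}$. So does $[P,Q]$, while the last two terms lie in the image. The cubic term therefore equals $[P,Q]$, and its first component $y\cdot A(z\cdot Cy)$ lies in $R$. Replace $y$ by $y+(1,\ldots,1)$ and take the part that is bilinear in $(y,z)$. This gives $A(z\cdot Cy)+c\,y\cdot Az\in R$, where $c$ is the row sum of $C$. Hence iv) holds.
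\end{proof}

For the networks (\ref{ode}) with $1\in\Sigma$, condition iv) reduces to condition ii) of Theorem \ref{converse}. So the normal form statement of \cite{RS} has a converse too.

\begin{example}
The all-to-all network satisfies iv), because the all-ones matrix $J$ obeys $J(v\cdot Ju)=Jv\cdot Ju$. Now take the bidirectional ring of five cells, with nearest and next nearest neighbors as two types of input. Here $\A$ is an associative algebra, but iv) fails. For $j\neq l$, it would force $A_{ij}C_{jl}$ to depend only on the distances from $i$ to $j$ and from $i$ to $l$. When $A=C$ is the nearest neighbor matrix, the triples $(i,j,l)=(0,1,2)$ and $(0,1,3)$ contradict this.
\end{example}

We conclude with an analogue of Theorem \ref{main}. Let $T$ be the smallest unital algebra of polynomial maps $V^N\to\R^N$ that contains $x^1,\ldots,x^m$ and is invariant under the $M_j$. We identify elements of $T$ with diagonal matrices where needed. Let $\mathcal U$ be the algebra of polynomial $N\times N$ matrices generated by $T$ and the $M_j$, and put $\mathcal U_1=\sum_jTM_j$. For $h\in T$, the Jacobian matrix $\p_ah$ with respect to $x^a$ lies in $\mathcal U$. For $F\in T^m$ we set $\Div F=\sum_a\p_aF^a$.

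\begin{theorem}
The space
$$\mathfrak k=\{F\in T^m\ |\ \Div F\in\mathcal U_1+[\mathcal U,\mathcal U]\}$$
is a graded Lie algebra. It contains the Lie algebra $\mathfrak h$ generated by the admissible polynomial vector fields. If $\dim V\geq N+2$, then $\mathfrak h=\mathfrak k$.
\end{theorem}
\begin{proof}
Differentiation along an element of $T^m$ preserves $T$ and annihilates the $M_j$, and formula (\ref{coc}) holds with the same proof. So $\mathfrak k$ is a Lie algebra, and it is clearly graded. For admissible $F$, the matrix $\Div F$ is a sum of terms $gM_jh$ with $g,h\in T$. Such a term equals $hgM_j$ modulo commutators. Hence $\mathfrak h\subset\mathfrak k$.

Let $m\geq N+2$. If $g,h\in T$ do not depend on $x^a$, then
$$[(M_jx^a)\e_a,g\,\e_a]=(M_jg)\,\e_a\, ,\qquad[[(x^a\cdot x^a)\e_a,g\,\e_a],h\,\e_a]=2gh\,\e_a\, .$$
It follows that $\mathfrak h$ contains every shear $g\,\e_a$ with $g\in T$ independent of $x^a$.

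The spaces $\mathfrak h$, $\ker\Div$ and $\mathcal U_1+[\mathcal U,\mathcal U]$ are sums of finite dimensional rational representations of $GL(V)$, and $\Div$ is equivariant. So we can prove inclusions by checking them on highest weight vectors. We will use that $x^1,\ldots,x^N$ is generically a basis of $\R^N$.

First we show that $\ker\Div\subset\mathfrak h$. A highest weight vector $F\in T^m$ commutes with $x^a\e_m$ for all $a<m$. That is,
$$(\p_mF^c)\,x^a=\delta_{cm}F^a\quad\mbox{for all}\ c\ \mbox{and all}\ a<m\, .$$
So $F^1,\ldots,F^{m-1}$ do not depend on $x^m$. The matrix $u=\p_mF^m\in\mathcal U$ satisfies $ux^a=F^a$ for $a<m$, so it does not depend on $x^m$ either. Thus $F=ux+g\,\e_m$, where $ux=(ux^1,\ldots,ux^m)$ and $g\,\e_m$ is a shear. If $\Div F=0$, then $\Div(ux)=0$. Give polynomials the inner product in which multiplication by a variable is adjoint to differentiation with respect to it. Then $(ux,ux)=(u,\Div(ux))=0$. Hence $F=g\,\e_m\in\mathfrak h$.

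It remains to show that $\mathcal U_1+[\mathcal U,\mathcal U]\subset\Div\mathfrak h$. A highest weight vector of the left hand side has zero derivative with respect to $x^b$ in the direction $x^a$, for all $a<b$. So it depends only on $x^1,\ldots,x^N$. By setting $x^{m-1}=x^m=0$, we can write it as a sum of terms $gM_j$ and $[u,v]$, with $g\in T$ and $u,v\in\mathcal U$ independent of $x^{m-1}$ and $x^m$. For such $g,u,v$ we compute
\begin{align*}
\Div[(ux^m)\e_{m-1},(vx^{m-1})\e_m]&=[u,v]\, ,\\
\Div[(x^m\cdot M_jx^m)\e_m,g\,\e_m]&=gM_j+{\rm diag}(M_jg)\, .
\end{align*}
Both brackets lie in $\mathfrak h$. The case $j=1$ shows that ${\rm diag}(g)\in\Div\mathfrak h$ for every such $g$. Applying this to $M_jg$, we find that $gM_j\in\Div\mathfrak h$ as well. This completes the proof.
\end{proof}

In particular, for cells of any dimension, the Taylor series of a network with input symmetries can be normalized inside $\mathfrak k$.

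\end{document}
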